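\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Theorem}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}

\newcommand{\sln}[1]{\mathfrak{sl}_{#1}\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\begin{center}
{\Large\textbf{The number of domains of polynomiality\\[1mm]
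for the multiplicities of $\sln{k}$}}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The weight multiplicities of an irreducible representation of $\sln{k}$ are given by one polynomial on each region of a subdivision of the permutahedron. Billey, Guillemin and Rassart asked how many regions there are, and conjectured that adjacent regions cannot be merged. We prove the conjecture for all large multiples of every dominant weight, and we solve the counting problem up to a factor $e^{o(k)}$. The largest number of regions is $4^{k^2}k^{-3k/2}\big(e/(8\sqrt{2\pi})\big)^{k}e^{o(k)}$, and almost every direction in the Weyl chamber attains it. When the coordinates of the highest weight are sampled from a density, the count is governed by an entropy problem. We also find the corresponding maximum for a tensor product of two irreducibles. Finally, we show that the Kostka numbers and the Littlewood-Richardson coefficients of $\sln{k}$ require $2^{(4+o(1))k^2}$ and $2^{(9+o(1))k^2}$ different polynomials.
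\end{abstract}

\section{Introduction}

Weight multiplicities and tensor product multiplicities in type $A$ are piecewise polynomial functions. In principle, then, all the multiplicities of a given rank can be read from a finite table of polynomials. The subject of this paper is the size of that table.

Billey, Guillemin and Rassart \cite{BGR} proved that the weight multiplicities of the $\sln{k}$-module $V_\lambda$ are polynomial on the regions that the walls of the Duistermaat-Heckman measure \cite{Heckman,GLS} cut out of the permutahedron. Write $R(\lambda)$ for the number of these regions. For generic $\lambda$ it is $7$ when $k=3$, and they found that it lies between $213$ and $337$ when $k=4$. They left two questions open: whether this subdivision is the coarsest possible \cite[Remark~3.3]{BGR}, and how many regions it has \cite[Remark~3.4]{BGR}.

A small region may contain too few weights to determine a polynomial, so we consider the first question for large multiples of $\lambda$. The answer is yes, with no genericity assumption.

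\begin{Theorem}{\ref{thm:optimal}}
Let $\lambda\neq0$ be a dominant weight and let $R_1,R_2$ be adjacent regions of its permutahedron. For all large integers $t$, the weight polynomials of $V_{t\lambda}$ on $tR_1$ and $tR_2$ are different.
\end{Theorem}

This cannot be seen from the leading terms. We give a weight of $\sln{5}$ for which two adjacent regions have the same Duistermaat-Heckman polynomial.

Our main results answer the second question. Let $N_1=\frac12\binom{2k}{k}-1$, which is the number of walls for generic $\lambda$. We write $h$ for differential entropy and $\preceq$ for the convex order on probability laws.

\begin{Theorem}{\ref{thm:profile}}
Let $\mu$ be a law on $\R$ with a density, mean zero and finite variance. Let $\lambda$ be obtained by centering and sorting $k$ independent samples from $\mu$. Then, with probability tending to one,
\[
R(\lambda)=\frac{N_1^{\,k-1}}{(k-1)!}\,e^{-kI(\mu)+o(k)},\qquad
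I(\mu)=\inf_{\nu\preceq\mu}\Big(\tfrac12\log\big(2\pi e(\var\mu+\var\nu)\big)-h(\nu)\Big).
\]
We have $\frac12\log2\le I(\mu)<\infty$, with equality on the left exactly when $\mu$ is Gaussian.
\end{Theorem}

Gaussian samples give a uniformly random direction in the Weyl chamber, and it turns out that no weight has substantially more regions than these. The same method applies to the Littlewood-Richardson coefficients, whose piecewise polynomiality was established by Rassart \cite{Rassart}. Let $R(\lambda^1,\lambda^2)$ be the number of different polynomials that occur on the Horn polytope of $V_{\lambda^1}\otimes V_{\lambda^2}$.

\begin{Theorem}{\ref{thm:max}}
The maxima over nonzero dominant weights, and over pairs of regular dominant weights, are
\[
\max R(\lambda)=\frac{4^{k^2}}{k^{3k/2}}\Big(\frac{e}{8\sqrt{2\pi}}\Big)^{k}e^{o(k)},\qquad
\max R(\lambda^1,\lambda^2)=\frac{8^{k^2}}{k^{3k}}\Big(\frac{\sqrt2\,e^2}{24\pi}\Big)^{k}e^{o(k)} .
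\]
\end{Theorem}

One can also let the highest weights vary. The full table of weight polynomials has $8$ entries for $k=3$ and $612$ entries for $k=4$ \cite[Section~7]{BGR}.

\begin{Theorem}{\ref{thm:total}}
As functions of all their arguments, the weight multiplicities of $\sln{k}$ are given by $2^{(4+o(1))k^2}$ different polynomials, and the Littlewood-Richardson coefficients by $2^{(9+o(1))k^2}$ different polynomials.
\end{Theorem}

The closest earlier work concerns full hyperplane arrangements. Zuev \cite{Zuev} used a theorem of Odlyzko \cite{Odlyzko} on random sign vectors to show that there are $2^{(1+o(1))n^2}$ threshold functions of $n$ variables, and Kahn, Koml\'os and Szemer\'edi \cite{KKS} sharpened the estimate. Gutekunst, M\'esz\'aros and Petersen \cite{GMP} compared threshold functions with the resonance arrangement and with the chambers of Kostant's partition function; see also \cite{ZB}. The proof of Theorem~\ref{thm:total} follows Zuev's plan.

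Theorems~\ref{thm:profile} and~\ref{thm:max} need a different argument. Our walls are bounded, and only an exponentially small fraction of the $(k-1)$-tuples of walls have a common point. We compute that fraction with a discrete form of the Kac-Rice formula. Sections~\ref{sec:git} and~\ref{sec:jumps} show that the polynomials are distinct, Section~\ref{sec:random} reduces the count to a question on random matrices, and Section~\ref{sec:prob} answers that question. The counts are assembled in Sections~\ref{sec:count} and~\ref{sec:total}.

\subsection{Multiplicities, walls and cells}

Throughout, $k\ge3$, $n=k-1$, and $\ft$ is the subspace of $\R^k$ on which the coordinates sum to zero. A vector is \emph{dominant} if its coordinates weakly decrease and \emph{regular} if they are distinct. We put $\rho=(\frac{k+1}{2}-i)_{1\le i\le k}$ and $\one=(1,\dots,1)$. For a set of indices $U$, we write $x_U$ for the corresponding subvector of $x$ and $x(U)$ for the sum of its entries. The Euclidean norm is $|x|$.

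For $\alpha,\alpha'\in\R^r$, the permutahedron $P(\alpha)$ is the convex hull of the permutations of $\alpha$. The set $P(\alpha,\alpha')$ consists of the spectra, listed in any order, of sums of two Hermitian matrices with spectra $\alpha$ and $\alpha'$. Suppose that $\alpha,\alpha',\gamma$ are dominant and $\sum\gamma_i=\sum\alpha_i+\sum\alpha'_i$. By the theorem of Klyachko and Knutson-Tao (see \cite{Fulton}), $\gamma\in P(\alpha,\alpha')$ if and only if
\begin{equation}\label{eq:horn}
\alpha(I)+\alpha'(J)-\gamma(K)\ge0
\end{equation}
for a certain list of triples of $j$-element sets, $0<j<r$. Each triple satisfies $\sum_{I}i+\sum_Ji=\sum_Ki+\binom{j+1}2$. By Ky Fan's inequalities, $P(\alpha,\alpha')\subseteq P(\alpha+\alpha')$.

We treat the two kinds of multiplicity together. Let $\ell\in\{1,2\}$ and let $\Lambda=(\lambda^1,\dots,\lambda^\ell)$ consist of dominant vectors of $\ft$. When these are weights, $m_\Lambda(\beta)$ denotes the multiplicity of the weight $\beta$ in $V_{\lambda^1}$ if $\ell=1$, and that of $V_\beta$ in $V_{\lambda^1}\otimes V_{\lambda^2}$ if $\ell=2$. We only evaluate it when $\beta-\sum\lambda^j$ is in the root lattice. It is supported on the convex polyhedral cone
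\[
\mathcal K=\{(\Lambda,\beta)\in\ft^{\ell+1}:\ \lambda^j\text{ dominant},\ \beta\in P(\Lambda),\ \beta\text{ dominant if }\ell=2\}.
\]

\begin{definition}
A \emph{splitting} is a tuple $\xi=(U,V_1,\dots,V_\ell)$ of subsets of $\{1,\dots,k\}$ of a common size $r$. If $0<r<k$, its \emph{hyperplane} and its \emph{wall} in $\ft^{\ell+1}$ are
\begin{align*}
H_\xi&=\big\{(\Lambda,\beta):\ \beta(U)=\textstyle\sum_j\lambda^j(V_j)\big\},\\
W_\xi&=\big\{(\Lambda,\beta):\ \beta_U\in P(\lambda^1_{V_1},\dots,\lambda^\ell_{V_\ell}),\ \ \beta_{U^c}\in P(\lambda^1_{V_1^c},\dots,\lambda^\ell_{V_\ell^c})\big\}\subseteq H_\xi .
\end{align*}
We call $H_\xi$ \emph{active} at $w\in H_\xi$ if $W_\xi$ contains a neighborhood of $w$ in $H_\xi$. The \emph{cells} are the components of the interior of $\mathcal K$ with all the $H_\xi$ removed.
\end{definition}

Two different splittings have the same hyperplane exactly when they are complementary. So the number of hyperplanes is $N=N_\ell=\frac12\sum_{0<r<k}\binom kr^{\ell+1}$, and
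\begin{equation}\label{eq:N}
N_1\sim\frac{4^k}{2\sqrt{\pi k}},\qquad N_2\sim\frac{8^k}{\sqrt3\,\pi k}.
\end{equation}
Every facet of $\mathcal K$ lies in some $H_\xi$ or in a wall of a Weyl chamber. Points of $W_\xi$ satisfy $\beta\in P(\Lambda)$. Hence, by convexity, a point at which the dominance conditions are strict and two hyperplanes are active is interior to $\mathcal K$.

On each cell $c$ the multiplicity is a polynomial $p_c(\Lambda,\beta)$ \cite{BGR,Rassart}; we recall the geometric reason in Section~\ref{sec:git}. For $\ell=1$ and a real dominant $\lambda\ne0$, the \emph{regions} are the components of $P(\lambda)$ with the walls removed. They are convex, and when $\lambda$ is a weight the multiplicity is polynomial on each of them \cite[Section~3]{BGR}. For $\ell=2$ and regular $\Lambda$, the precise meaning of $R(\Lambda)$ is the number of different polynomials $p_c(\Lambda,\cdot)$, as $c$ runs over the cells that meet $\{\Lambda\}\times\ft$.

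We call a tuple $\Lambda$ of regular dominant weights \emph{generic} if $p_c\ne p_{c'}$ implies $p_c(\Lambda,\cdot)\neq p_{c'}(\Lambda,\cdot)$. This excludes a proper algebraic set, so every open cone of dominant tuples contains generic ones.

\subsection{Profiles of weights}

The \emph{profile} of $x\in\R^r$ is the law $L_x$ of a uniformly chosen coordinate of $x$. We write $\nu\preceq\mu$ if $\int f\,d\nu\le\int f\,d\mu$ for all convex $f$; it is enough to test the functions $f(x)=|x-u|$. Then $\gamma\in P(\alpha)$ if and only if $L_\gamma\preceq L_\alpha$. The Wasserstein distance between two laws is the $L^1$ distance between their quantile functions. The entropy of a law $\nu$ of finite variance is $h(\nu)=-\int f\log f$ if $\nu$ has a density $f$, and $-\infty$ otherwise. For $s>0$ we set
\[
\Phi_s(\nu)=\tfrac12\log\big(2\pi e(s+\var\nu)\big)-h(\nu).
\]
Gaussians maximize entropy for a given variance, so
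\begin{equation}\label{eq:gauss}
\Phi_s(\nu)\ \ge\ \tfrac12\log\big(1+s/\var\nu\big).
\end{equation}
The letter $C$ stands for constants independent of $k$. We use the classical inequalities and limit theorems for independent sums \cite{Petrov,Hoeffding} without further reference.

\section{Distinctness of the polynomials via invariant theory}\label{sec:git}

Let $\mathrm{Fl}$ be the variety of complete flags in $\mathbb C^k$. For $\ell=1$, let $X=\mathrm{Fl}$ and let $G$ be the diagonal torus of $\mathrm{PGL}_k\mathbb C$. For $\ell=2$, let $X=\mathrm{Fl}^3$ and $G=\mathrm{PGL}_k\mathbb C$. In both cases the ring $H^*_G(X;\R)$ is generated by $H^2_G(X;\R)\cong\ft^{\ell+1}$. A rational interior point $w$ of $\mathcal K$ defines an ample fractional linearization, and by the Borel-Weil theorem the multiplicities at its multiples count invariant sections. We recall two standard facts \cite{Kirwan,DolgachevHu}.

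First, if $w$ lies on a wall, then some point is semistable but not stable. Indeed, the definition of $W_\xi$ provides a block diagonal zero of the moment map, and its stabilizer has positive dimension.

Second, if $w$ lies in a cell $c$, then every semistable point is stable. Otherwise some semistable point would be fixed by a nontrivial torus. Its flags would then be compatible with a decomposition $\mathbb C^k=E\oplus E'$, and the vanishing of the weight of the subgroup scaling $E$ would put $w$ on some $H_\xi$. Stabilizers are connected, being unit groups of algebras modulo scalars, so $G$ acts freely on the stable locus $X^s(w)$. This locus depends only on $c$, and $M_c=X^s(w)/G$ is smooth and projective of dimension $d=\binom{k-1}2$. Since quantization commutes with reduction \cite{Meinrenken}, $p_c$ is the Riemann-Roch polynomial of $M_c$. Its part of degree $d$ is
\begin{equation}\label{eq:top}
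w\longmapsto\frac1{d!}\int_{M_c}\kappa_c(w)^d,
\end{equation}
where $\kappa_c:H^*_G(X)\to H^*(M_c)$ is the Kirwan map.

The next argument uses the kernel of $\kappa_c$, which was described for $\ell=1$ by Goldin \cite{Goldin}.

\begin{proposition}\label{prop:distinct}
Let $w\in c$ and $w'\in c'$ be rational points of two cells. If the segment $[w,w']$ meets a wall, then $p_c\neq p_{c'}$.
\end{proposition}

\begin{proof}
Suppose that $p_c=p_{c'}$. The $d$th powers of classes of degree two span $H^{2d}_G(X)$, so by \eqref{eq:top} the functionals $\int_{M_c}\kappa_c$ and $\int_{M_{c'}}\kappa_{c'}$ are equal. Let $Z$ be an irreducible component of $X\setminus X^s(w')$. It is $G$-invariant, and $\kappa_{c'}[Z]=0$. If $Z$ met $X^s(w)$, then $\kappa_c[Z]$ would be the class of a subvariety of $M_c$, of dimension $j$ say, and $\int_{M_c}\kappa_c([Z]\,w^j)$ would be positive by ampleness. This is a contradiction. By symmetry $X^s(w)=X^s(w')$.

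The segment meets the wall at a rational point $w''$. Hilbert-Mumford weights are linear in the linearization, so $X^s(w)\subseteq X^s(w'')$. Thus $M_c$ is a nonempty complete open subset of the irreducible quotient of $X$ at $w''$, and is therefore all of it. So every point semistable for $w''$ is stable, which is impossible on a wall.
\end{proof}

\begin{corollary}\label{cor:distinct}
For generic $\lambda$, the $R(\lambda)$ regions carry pairwise different weight polynomials.
\end{corollary}

\section{Jumps across the walls}\label{sec:jumps}

For special $\lambda$ several walls lie in one hyperplane, and their contributions to a jump can have opposite signs. We show that they never cancel. The method is to sort Kostant's formula along a Levi subalgebra, as in the wall-crossing formulas of \cite{GLS,BoysalVergne}. Two regions are \emph{adjacent} if their closures meet in codimension one.

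\begin{theorem}\label{thm:optimal}
Let $\lambda\neq0$ be a dominant weight and let $R_1,R_2$ be adjacent regions of its permutahedron. For all large integers $t$, the weight polynomials $p_1,p_2$ of $V_{t\lambda}$ on $tR_1$ and $tR_2$ are different.
\end{theorem}

\begin{proof}
After permuting coordinates, the regions meet along the hyperplane $\beta(U)=L$ with $U=\{1,\dots,j\}$, and $\beta(U)>L$ on $R_1$. Pick a point $x$ in the relative interior of their common boundary that lies on no hyperplane $\beta(U')=\lambda(V')$ with $U'\ne U,U^c$. We consider weights $\beta$ congruent to $t\lambda$ with $|\beta-tx|\le\eps t$, where $\eps$ is small and $t$ is large. Put $\gamma=tL-\beta(U)$, an integer. Then $\beta\in tR_1$ if $\gamma<0$ and $\beta\in tR_2$ if $\gamma>0$.

Kostant's formula reads
\[
m_{t\lambda}(\beta)=\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,K\big(\sigma(t\lambda+\rho)-\rho-\beta\big).
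\]
The partition function $K(z)$ is polynomial on each component of the complement of the hyperplanes $z(U')=0$ \cite[Section~1.4 and Lemma~4.1]{BGR}. If $(\sigma\lambda)(U)\ne L$, then $\sigma\lambda-x$ lies on none of them. So the terms with $(\sigma\lambda)(U)\ne L$ add up to a polynomial $p_0$ on our ball.

Sort the other terms by $V=\sigma^{-1}(U)$. Let $\sigma_V$ be the shortest permutation sending $V$ to $U$; its length is $\inv V=\rho(U)-\rho(V)$. Let $m^V$ be the weight multiplicity function of the irreducible $\mathfrak{gl}_j\oplus\mathfrak{gl}_{k-j}$-module with highest weight $\sigma_V(t\lambda+\rho)-\rho$. Separate the roots $e_a-e_b$ with $a\le j<b$ from the others, and apply Kostant's formula to the subalgebra. This gives
\begin{equation}\label{eq:jump}
m_{t\lambda}(\beta)-p_0(\beta)=\sum_{|V|=j,\ \lambda(V)=L}(-1)^{\inv V}\sum_{\zeta}m^V(\beta+\zeta),
\end{equation}
where $\zeta$ runs over the sums of all multisets of exactly $\gamma-\inv V$ such roots. The right side vanishes for $\gamma<0$. Hence $p_0=p_1$, and \eqref{eq:jump} equals $p_2-p_1$ for $\gamma>0$.

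The weight polytope of $m^V$ is at bounded distance from $t\,(P(\lambda_V)\times P(\lambda_{V^c}))$. By its choice, $x$ is either outside the wall $P(\lambda_V)\times P(\lambda_{V^c})$, or in its interior relative to the hyperplane $\beta(U)=L$. For $\beta$ at bounded distance from $tx$ and $t$ large, the numbers $m^V(\beta+\zeta)$ are therefore zero in the first case and positive in the second.

Let $\gamma_0$ be the least value of $\inv V$ among the walls that contain $x$. It is positive, since $\inv V=0$ would make $L$ the maximum of $\beta(U)$ on $P(\lambda)$. Take $\beta$ at bounded distance from $tx$ with $\gamma=\gamma_0$. Only sets $V$ with $\inv V=\gamma_0$ contribute to \eqref{eq:jump}. They all have the same sign, and at least one contribution is nonzero. So $p_2(\beta)\ne p_1(\beta)$.
\end{proof}

\begin{remark}
Take $\lambda=(4,1,0,-2,-3)$, $U=\{1,2\}$, $L=1$, and $x$ near $(\frac12,\frac12,-\frac13,-\frac13,-\frac13)$. The sets in \eqref{eq:jump} are $V=\{2,3\}$ and $V=\{1,5\}$, with $\inv V=2$ and $3$. For both, we are in the central triangle of a weight diagram of $\sln3$, where $m^V=t+1$. Hence
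\[
p_2-p_1=(t+1)\left[\binom{\gamma+3}5-\binom{\gamma+2}5\right]=(t+1)\binom{\gamma+2}4 .
\]
This has degree $5$ in $(t,\beta)$, while the Duistermaat-Heckman polynomials are the parts of degree $6$. So these two regions can be merged for the Duistermaat-Heckman measure, but not for the multiplicities.
\end{remark}

\section{Vertices and random splittings}\label{sec:random}

We encode a splitting by its sign vector $\xi=(a,b^1,\dots,b^\ell)\in\{\pm1\}^{(\ell+1)k}$, with $+1$ on $U,V_1,\dots,V_\ell$. The equation of $H_\xi$ becomes $\ip a\beta=\sum_j\ip{b^j}{\lambda^j}$. Let $\Omega$ be the set of all $2N+2$ splittings, and let $\xi_1,\dots,\xi_n$ be independent and uniform in $\Omega$. Let $\tilde a_i$ be the orthogonal projection of $a_i$ to $\ft$. Define an $n\times k$ matrix $M$ and a vector $y\in\R^n$ by
\[
(M\beta)_i=\frac{\ip{\tilde a_i}{\beta}}{\sqrt k},\qquad y_i=\frac1{\sqrt k}\sum_j\ip{b_i^j}{\lambda^j}.
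\]
For fixed $\Lambda$, the $n$ hyperplanes meet where $M\beta=y$. We put $\theta=\sum_j\lambda^j$ and
\[
q(\Lambda)=\PP\big(M\beta=y\text{ for some }\beta\in P(\theta)\big).
\]

\subsection{From regions to vertices}

\begin{definition}
Let $\Lambda$ be regular. A point $x\in\ft$, assumed regular dominant if $\ell=2$, is a \emph{simple vertex} if $(\Lambda,x)$ lies on exactly $n$ hyperplanes $H_\xi$, all of them active there, and their equations in $\beta$ are linearly independent. Let $v(\Lambda)$ be the number of simple vertices.
\end{definition}

Simple vertices survive rescaling and small perturbations of $\Lambda$. So for any regular real $\Lambda$ there is a generic tuple of weights $\Lambda'$ with $v(\Lambda')\ge v(\Lambda)$.

\begin{lemma}\label{lem:vertices}
\textup{(a)} We have $R(\Lambda)\ge v(\Lambda)$ if $\ell=1$ and $\Lambda$ is regular, and also if $\ell=2$ and $\Lambda$ is generic.

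\textup{(b)} We have $R(\Lambda)\le q(\Lambda)(N+1)^n/n!$ if $\ell=1$, and $k!\,R(\Lambda)\le\big(q(\Lambda)+O(k^3/N)\big)(N+1)^n/n!$ if $\ell=2$.
\end{lemma}

\begin{proof}
We work in the slice $\{\Lambda\}\times\ft$ and fix a generic linear function $u$ on it.

(a) The hyperplanes through a simple vertex $x$ bound exactly one open simplicial cone $\Gamma_x$ on which $u>u(x)$. Let $c_x$ be the cell containing the points of $\Gamma_x$ near $x$. Let $x'$ be another simple vertex, with $u(x')<u(x)$. Choose a rational $\beta'$ in $c_{x'}$ with $u(\beta')<u(x)$, and then a rational $\beta\in\Gamma_x$ very near $x$. The segment from $\beta$ to $\beta'$ leaves $\Gamma_x$ near $x$, so it meets a wall. For $\ell=1$, its ends lie in different regions because regions are convex. For $\ell=2$, Proposition~\ref{prop:distinct} gives $p_{c_x}\ne p_{c_{x'}}$.

(b) Consider the arrangement of the $N$ hyperplanes in the slice, with the hyperplanes $\beta_i=\beta_j$ added if $\ell=2$. At least $(k!)^{\ell-1}R(\Lambda)$ of its chambers lie in $P(\theta)$. Translate the hyperplanes by tiny generic amounts. Each of these chambers persists. Its $u$-lowest vertex now lies on exactly $n$ hyperplanes, and is the lowest vertex of no other chamber. Before the translation, these $n$ hyperplanes met in a point of $P(\theta)$.

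Each such $n$-set of hyperplanes $H_\xi$ comes from $2^nn!$ elements of $\Omega^n$, so there are at most $q(\Lambda)(N+1)^n/n!$ of them. The $n$-sets that use an added hyperplane number at most $\sum_{j\ge1}\binom{k^2}j\binom N{n-j}=O(k^3/N)\,N^n/n!$.
\end{proof}

\subsection{Random splittings}

A uniform splitting is a vector of independent signs conditioned on an event of probability of order $k^{-\ell/2}$. The following lemma shows that the conditioning has little effect on a single splitting. Its size $r$ has law proportional to $\binom kr^{\ell+1}$. This is more concentrated than the binomial law, so $\E(r-k/2)^2\le k/4$.

\begin{lemma}\label{lem:row}
Let $\xi$ be uniform in $\Omega$, and fix an even integer $p\ge2$.

\textup{(a)} The law of $a$ has density at most $C$ with respect to independent signs. So does the joint law of the first $\lfloor3k/4\rfloor$ coordinates of $a$ and of $b^1$.

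\textup{(b)} Conditionally on $r$, one can couple $\xi$ with a vector $\xi'$ of independent signs so that
\[
\E\,\ip{\xi-\xi'}z^p\le C_p\,\frac{|r-k/2|+\sqrt k}{k}\,|z|^p\qquad\text{for all }z\in\ft^{\ell+1}.
\]

\textup{(c)} For $j\le n$ and orthonormal $z_1,\dots,z_j\in\R^k$, any $j\times j$ minor of the matrix with columns $Mz_1,\dots,Mz_j$ has $L^p$ norm at most $e^{-j/2+o(k)}$, uniformly in $j$ and the $z_i$.
\end{lemma}

\begin{proof}
(a) Take independent signs, and fix $a$ and the first $\lfloor 3k/4\rfloor$ coordinates of $b^1$. Each block $b^j$ still has the same sum as $a$ with probability $O(k^{-1/2})$. Now apply Bayes' rule.

(b) Order each block at random. Let $\xi$ be $+1$ on its first $r$ places, and let $\xi'$ be $+1$ on its first $r'$ places, where $r'$ is an independent binomial variable for each block. The block contributes to $\ip{\xi-\xi'}z$, up to a factor $\pm2$, the sum of $m=|r-r'|$ of its coordinates of $z$, sampled without replacement. Sampling with replacement can only increase the $p$th moment \cite[Theorem~4]{Hoeffding}. The samples have mean zero, so Rosenthal's inequality bounds that moment by $C_p\big((m/k)^{p/2}+m/k\big)|z|^p$. Finally $m\le k$ and $\E m\le|r-k/2|+\sqrt k$.

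(c) By (b) and Khintchine's inequality, $\E\ip{\tilde a}z^p\le(1+o(1))\,\E\ip gz^p$ uniformly in $z\in\R^k$, where $g$ is a standard Gaussian vector. A determinant is linear in each row, so we can make the rows Gaussian one at a time, at a total cost $e^{o(k)}$. The absolute value of a standard Gaussian $j\times j$ determinant is a product of independent chi variables with $1,\dots,j$ degrees of freedom. Its $L^p$ norm is thus at most $\prod_{i\le j}\sqrt{i+p}\le k^{C_p}\sqrt{j!}$. Lastly $j!/k^j\le e\sqrt k\,e^{-j}$.
\end{proof}

Call $j\ge2$ sign vectors \emph{related} if some linear combination of them, with all coefficients nonzero, has at most two different coordinates. Related vectors remain related when coordinates are deleted. We need the following variant of Odlyzko's theorem \cite{Odlyzko}.

\begin{lemma}\label{lem:related}
Fix $\eta>0$ and $j_0\ge4$. Consider at most $(1-\eta)D$ independent random vectors of $\{\pm1\}^D$, with $D$ large, each having density at most $B$ with respect to independent signs. The probability that some $j\le j_0$ of them are related is at most $B^{j_0}D^{O(j_0)}(3/4)^D$. The probability that some $j>j_0$ of them are related is at most $(6B)^D(2/\sqrt{j_0})^{\eta D-1}$.
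\end{lemma}

\begin{proof}
Take a $j\times D$ matrix of independent signs. Suppose that $c\in\R^j$ has no zero entry and that $\ip cx\in\{u,u'\}$ for every column $x$. Extend each column to $(x,-1,0)$ or $(x,0,-1)$ so that it is orthogonal to $(c,u,u')$. The span of the extended columns is generated by at most $j+1$ of them.

There are at most $\sum_{i\le j+1}\binom Di2^i\le3^D$ ways to choose the positions and extensions of these generators. Given these data and the chosen columns, fix any triple $(c,u,u')$ orthogonal to them in which $c$ has no zero entry. It is orthogonal to the whole span. So each of the other columns, of which there are at least $D-j-1$, must satisfy $\ip cx\in\{u,u'\}$.

For one column this has probability at most $3/4$, since $\pm c_1\pm c_2$ takes at least three values. It also has probability at most $2/\sqrt j$, by Erd\H os's form of the Littlewood-Offord lemma \cite{Erdos}. Multiply by $B^j$ and sum over the subsets of the vectors.
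\end{proof}

\section{The probability that random walls meet}\label{sec:prob}

The guiding computation is the following. For typical $\beta$ with profile $\nu$, each coordinate of $M\beta-y$ is nearly Gaussian with variance $s+\var\nu$, where $s$ is the variance of $y_i$. The determinant of $M$ on $\ft$ is about $e^{-k/2}$, and the points with profile near $\nu$ fill a volume about $e^{kh(\nu)}$. The Kac-Rice formula then predicts a solution of $M\beta=y$ with that profile with probability $e^{-k\Phi_s(\nu)}$. Our variables are discrete, so both bounds require proof.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $\Lambda$ run through a sequence with $k\to\infty$. Suppose that $\sum_j|\lambda^j|^2/k$ has a positive finite limit and that the profile of $\lambda^j$ converges weakly to $\mu_j$. Put $s=\sum_j\var\mu_j$, and let $\mu_*$ be the law whose quantile function is the sum of those of the $\mu_j$. Then
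\[
\limsup\frac1k\log q(\Lambda)\le
\begin{cases}-\inf_{\nu\preceq\mu_*}\Phi_s(\nu)&\text{if }s>0,\\ -\log2&\text{if }s=0.\end{cases}
\]
\end{proposition}

\begin{proof}
Second moments are bounded, so the profile of $\theta$ tends to $\mu_*$ in Wasserstein distance. A $k\times k$ matrix of independent signs has norm above $T\sqrt k$ with probability at most $e^{-T^2k/C}$ for large $T$. By Lemma~\ref{lem:row}(a), we may therefore fix $T$ so large that the event $\|M\|>T$ is negligible, and assume $\|M\|\le T$.

Tile $\R^k$ by cubes of side $\delta$ centered on $\delta\mathbb Z^k$. In each cube $Q$ that meets $P(\theta)$, choose a point $\beta_Q\in Q\cap P(\theta)$. Then
\begin{equation}\label{eq:ell1}
\|M\beta-M\beta_Q\|_1\le T\delta k\qquad(\beta\in Q).
\end{equation}

\emph{The case $s=0$.} Rescale so that $\sum|\lambda^j|^2=k$. Here $\|\theta\|_1=o(k)$, and the centers of our cubes have $\ell^1$ norm at most $2\|\theta\|_1$. So there are $e^{o(k)}$ cubes. By Lemma~\ref{lem:row}(b), $(M\beta_Q-y)_i$ is within $o(1)$ in $L^2$ of a sum of independent signs whose coefficient vector has norm at least one.

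For a small absolute constant $\tau$, such a sum lies in $[-2\tau,2\tau]$ with probability at most $\frac12$. This is clear if some coefficient exceeds $2\tau$ in absolute value, and follows from the Berry-Esseen theorem otherwise. If $y\in MQ$, then by \eqref{eq:ell1} all but $T\delta k/\tau$ of the independent variables $(M\beta_Q-y)_i$ lie in $[-\tau,\tau]$. Summing over the exceptional sets and the cubes, and letting $\delta\to0$, gives the claim.

\emph{The case $s>0$.} Pass to a subsequence along which the version of $y_1$ with independent signs converges in law. The coordinates of $\Lambda$ below a slowly growing threshold contribute a Gaussian of variance $s$, independent of the rest. So the limit has a bounded Lipschitz density $f$, which is a mixture of translates of this Gaussian density. Fix a small $\eta>0$ and put $g=f+\eta$. Then $\log g$ is Lipschitz, with constant $L$ say.

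Call $a$ typical if $|r-k/2|\le k^{3/4}$; this fails with probability $O(k^{-1/2})$. By Lemma~\ref{lem:row}(b), the law of $y_i$ given a typical $a_i$ converges to that of density $f$, uniformly in $a_i$. So if $\tau\ge k^{-1/8}$ tends to zero slowly enough, then for large $k$
\[
\PP(y_i\in J\mid a_i)\le\tau\,\omega(a_i)\,g(u)\qquad\text{for all intervals $J$ of length $\tau$ and all $u\in J$}.
\]
Here $\omega=1$ on typical vectors and $\omega=1/(\tau\eta)$ on the others. Given the $a_i$, the $y_i$ are independent. Covering $MQ$ by grid cubes of side $\tau$ and using \eqref{eq:ell1}, we get
\begin{equation}\label{eq:cube}
\PP(y\in MQ,\ \|M\|\le T)\le e^{LT\delta k}\;\E\Big[\vol\big(MQ+[-\tau,\tau]^n\big)\prod_i\omega(a_i)\,g\big((M\beta_Q)_i\big)\Big].
\end{equation}

We apply H\"older's inequality with a large even $p$ and its conjugate $p'$. The volume in \eqref{eq:cube} is that of a zonotope. It is the sum, over all $j$ and all $j\times j$ minors of $M$, of $\delta^j(2\tau)^{n-j}$ times the absolute value of the minor. By Lemma~\ref{lem:row}(c), and since $\tau\to0$, its $L^p$ norm is at most
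\[
\sum_j\binom nj\binom kj\delta^j(2\tau)^{n-j}e^{-j/2+o(k)}\le\delta^ke^{-k/2+o(k)}.
\]
The product in \eqref{eq:cube} has independent factors, and
\[
\E\big[\omega(a_i)^{p'}g((M\beta_Q)_i)^{p'}\big]\le\|g\|_\infty^{p'-1}\,\E\,g((M\beta_Q)_i)+o(1).
\]
Let $\chi(x)=\min(x^2,(S-|x|)_+)$, where $S$ is a large constant. In the last expectation we may replace $a_i$ by independent signs. We may then replace the signs at the coordinates where $|\beta_Q|\le S$ by Gaussians. Both steps cost $o(1)$, uniformly in $Q$. By the form of $f$,
\[
\E\,g((M\beta_Q)_i)\le\Big(2\pi\big(s+\textstyle\int\chi\,dL_{\beta_Q}\big)\Big)^{-1/2}+\eta+o(1).
\]
Given $\eps>0$ and $S$, choose $\eta$ small, then $p$ large, then $\delta$ small. Summing over the cubes gives
\begin{equation}\label{eq:integral}
q(\Lambda)\le e^{\eps k+o(k)}\int_{P(\theta)+[-\delta,\delta]^k}\Big(2\pi e\big(s+\textstyle\int\chi\,dL_\beta\big)\Big)^{-k/2}d\beta\ +\ \PP(\|M\|>T).
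\end{equation}

For large $k$, the profiles that occur in this integral lie in the weakly compact set
\[
\mathcal N_\delta=\Big\{\nu:\ \int x^2d\nu\le C,\quad\int|x-u|\,d\nu\le\int|x-u|\,d\mu_*+2\delta\ \text{ for all }u\Big\}.
\]
The relative entropy of $\nu$ with respect to the density $\frac12e^{-|x|}$ is $-h(\nu)+\int|x|\,d\nu+\log2$, and $\int|x|\,d\nu$ is continuous on $\mathcal N_\delta$. So $h$ is upper semicontinuous there. By Sanov's theorem and Varadhan's lemma \cite{DemboZeitouni} for this density, the exponential rate of the integral in \eqref{eq:integral} is at most
\[
\max_{\nu\in\mathcal N_\delta}\Big(h(\nu)-\tfrac12\log\big(2\pi e(s+\textstyle\int\chi\,d\nu)\big)\Big).
\]
As $S\to\infty$ and $\delta\to0$, the upper semicontinuous functions being maximized decrease to $-\Phi_s$, and the compact sets decrease to a subset of $\{\nu\preceq\mu_*\}$. So the limit of the maxima is at most $-\inf_{\nu\preceq\mu_*}\Phi_s(\nu)$.
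\end{proof}

\subsection{Admissible profiles}

For the lower bound, the hyperplanes must meet inside their walls. Say that a vector is \emph{$\eps$-close} to a law $\nu$ if its profile is within $\eps$ of $\nu$ in Wasserstein distance, and its coordinates are within $\eps$ of the convex hull of the support of $\nu$.

\begin{definition}
Let $\mu$ and $\nu$ have mean zero, with $\nu$ compactly supported. We call $\nu$ \emph{admissible} for $\mu$ if there is an $\eps>0$ with the following property for all large $r$. If $\alpha^1,\dots,\alpha^\ell\in\R^r$ are $\eps$-close to $\mu$, if $\gamma\in\R^r$ is $\eps$-close to $\nu$, and if $\sum_i\gamma_i=\sum_{i,j}\alpha^j_i$, then $\gamma\in P(\alpha^1,\dots,\alpha^\ell)$.
\end{definition}

We write $t\cdot\nu$ for the image of $\nu$ under $x\mapsto tx$.

\begin{lemma}\label{lem:admissible}
\textup{(a)} Let $\ell=1$. If $\nu_0\preceq\mu$ has compact support and is not a point mass, then $t\cdot\nu_0$ is admissible for $0<t<1$.

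\textup{(b)} Let $\ell=2$. If $\mu$ is symmetric and supported on a compact interval, with a density bounded above and away from zero there, then $t\cdot\mu$ is admissible for $0<t<2$.
\end{lemma}

\begin{proof}
(a) Let $A_x$ denote the average of the quantile function over $(1-x,1)$. We must show that $A_x(L_\gamma)\le A_x(L_\alpha)$ for $0<x<1$. We have $A_x(\mu)\ge A_x(\nu_0)>A_x(t\cdot\nu_0)$. This proves the claim on any interval $[x_0,1-x_0]$ once $\eps$ is small. Choose $x_0$ so small that $A_{x_0}(\nu_0)>t\max\operatorname{supp}\nu_0$. Then for $x<x_0$ and small $\eps$,
\[
A_x(L_\gamma)\le t\max\operatorname{supp}\nu_0+\eps<A_{x_0}(L_\alpha)\le A_x(L_\alpha).
\]
The range $x>1-x_0$ is symmetric, because the sums are equal.

(b) Let $z\in\R^r$ be the dominant vector of the quantiles of $\mu$ at the points $(i-\frac12)/r$. The quantile function is continuous. So after sorting, $\alpha^1,\alpha^2,\gamma$ are within $\eps'$ of $z,z,tz$ in each coordinate, where $\eps'\to0$ as $\eps\to0$ and $r\to\infty$. Write $z=z'+(c/r)\rho$, with $\rho$ taken in $\R^r$ and $c>0$ so small that $z'$ is dominant for all $r$.

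If a dominant vector $x$ is a permutation of $-x$, then $(x,x,tx)$ satisfies \eqref{eq:horn} for $t=0$ and $t=2$, hence for $0\le t\le2$. This applies to $z'$ and to $\rho$. At $(\rho,\rho,\rho)$ the left side of \eqref{eq:horn} equals $j(r-j)/2$. By linearity, at $(z,z,tz)$ it is at least $\frac c4\min(t,2-t)\min(j,r-j)$. Passing to $(\alpha^1,\alpha^2,\gamma)$ changes it by at most $3\eps'\min(j,r-j)$, since the equality of the sums lets us use either the three sets or their complements.
\end{proof}

\subsection{The lower bound}

In this subsection $\mu$ has a density, mean zero and finite variance. Each $\lambda^j$ is obtained by centering and sorting its own $k$ independent samples from $\mu$. We put $s=\ell\var\mu$ and write $\varphi_s$ for the centered Gaussian density of variance $s$.

\begin{lemma}\label{lem:local}
Fix a sufficiently small $c>0$. Put $\tau=e^{-ck}$ and $g_r(u)=\tau^{-1}\PP\big(|y_1-u|\le\tau/2\bigm|r,\Lambda\big)$, where $r$ is the size of $\xi_1$. Then $\sup_u|g_r(u)-\varphi_s(u)|\to0$ in probability over $\Lambda$ and $r$.
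\end{lemma}

\begin{proof}
We may assume that $|r-k/2|\le k^{3/4}$, and we may ignore the sorting. Let $\psi(t)=\E(e^{ity_1}\mid r,\Lambda)$. For fixed $t$, Lemma~\ref{lem:row}(b) and Lindeberg's theorem give $\psi(t)\to e^{-st^2/2}$ in probability.

Group the indices in consecutive pairs. Except with exponentially small probability, $b^1_1$ takes both signs on at least $k/8$ pairs. Given everything else, the orientations of these pairs are independent. Each contributes a factor $\cos(tY/\sqrt k)$, where $Y$ is a difference of two samples. Since $Y$ has a density, $\E|\cos(uY)|\le(\E\cos^2(uY))^{1/2}\le e^{-\min(u^2,1)/C}$. Therefore
\[
\E_\Lambda|\psi(t)|\le2e^{-\min(t^2,k)/C}.
\]
For small $c$ it follows that $\int_{|t|\le\tau^{-4}}|\psi(t)-e^{-st^2/2}|\,dt\to0$ in probability.

Let $Z$ be an independent variable with characteristic function $(1-|t|)_+$. By Fourier inversion, the density of $y_1+\tau^4Z$ tends uniformly to $\varphi_s$. Since $\PP(|\tau^4Z|>\tau^2)=O(\tau^2)$, the lemma follows.
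\end{proof}

\begin{proposition}\label{prop:lower}
Let $\nu$ be admissible for $\mu$ and have finite entropy. If $\ell=2$, assume that $\nu$ has a bounded density. Then, with probability tending to one,
\[
(k!)^{\ell-1}v(\Lambda)\ge\frac{N^n}{n!}\,e^{-k\Phi_s(\nu)-o(k)}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:related} to the $D=2\lfloor3k/4\rfloor$ coordinates of Lemma~\ref{lem:row}(a). It gives a constant $j_0$ such that
\begin{equation}\label{eq:long}
\PP(\text{some $j>j_0$ of the $\xi_i$ are related})\le e^{-k(\Phi_s(\nu)+1)}.
\end{equation}
Let $\tau=e^{-ck}$, where $c>0$ will be small in terms of $\mu$, $\nu$ and $j_0$. With probability tending to one, $\Lambda$ has the following three properties, and we fix such a $\Lambda$.
\begin{itemize}
\item Each $\lambda^j$ is $o(1)$-close to $\mu$.
\item The only rational linear relations among the coordinates of $\Lambda$ are those that follow from $\lambda^j\in\ft$.
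\item There is a set of \emph{good} sizes $r$, of probability $1-o(1)$, on which $g_r=\varphi_s+o(1)$ uniformly.
\end{itemize}

\emph{Step 1: the target set.} Let $\mathcal G$ be the set of $\beta\in\ft$ that are $\eps_k$-close to $\nu$, where $\eps_k\to0$ slowly. If $\ell=2$, we also require the coordinates of $\beta$ to be at least $k^{-3}$ apart. With high probability, $k$ independent samples from $\nu$ have mean $o(1)$, lie in $\mathcal G$ after centering, and have joint density at most $e^{-kh(\nu)+o(k)}$. Hence
\begin{equation}\label{eq:volume}
\vol_{\ft}\mathcal G\ge e^{kh(\nu)-o(k)}.
\end{equation}

\emph{Step 2: planting a point.} Fix $\beta\in\mathcal G$; all estimates will be uniform in $\beta$. Let $\PP_\beta$ be the law of $\xi_1,\dots,\xi_n$ conditioned on all sizes being good and on $\|M\beta-y\|_\infty\le\tau/2$. The $\xi_i$ remain independent. Before conditioning, $(M\beta)_i$ is asymptotically Gaussian with variance $\var\nu$, by Lemma~\ref{lem:row}(b). So the condition on one splitting has probability $\tau f(\beta)$, where
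\begin{equation}\label{eq:density}
f(\beta)=\E\big[g_r((M\beta)_1);\ r\text{ good}\big]=\big(2\pi(s+\var\nu)\big)^{-1/2}+o(1).
\end{equation}
The new law of $\xi_i$ has density at most $C/\tau$ with respect to the old one. The new law of $a_i$ has density $g_r((M\beta)_i)/f(\beta)$ on good sizes. This is at most $C$ everywhere, and at least $1/C$ on a set of probability $0.99$.

\emph{Step 3: the determinant.} Write the map $M:\ft\to\R^n$ in an orthonormal basis of $\ft$, and put $\Delta=e^{k/2}|\det M|$. Let $\Delta'$ be $e^{k/2}$ times the largest absolute value of a minor of size $n-1$. By Lemma~\ref{lem:row}(c), the norms under $\PP_\beta$ satisfy
\begin{equation}\label{eq:moments}
\|\Delta\|_p,\ \|\Delta'\|_p\le C^{k/p}e^{o(k)}
\end{equation}
for each even $p$, with $C$ independent of $p$.

Let $\Sigma=\E_\beta\,\tilde a_1\tilde a_1^{\mathsf T}$, an operator on $\ft$. For a unit vector $z\in\ft$, the unconditioned second and fourth moments of $\ip{a_1}z$ are $1+o(1)$ and at most $3+o(1)$. The lower bound on the density and the Cauchy-Schwarz inequality then show that the eigenvalues of $\Sigma$ are bounded away from zero. The off-diagonal entries of $\E_\beta\,a_1a_1^{\mathsf T}$ are Fourier coefficients of a bounded density on $\{\pm1\}^k$. By Parseval's identity, $\Sigma-\mathrm{Id}$ has bounded Hilbert-Schmidt norm. Together these facts give $\det\Sigma\ge e^{-C\sqrt k}$. The rows are independent and identically distributed, so
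\begin{equation}\label{eq:second}
\E_\beta\Delta^2=e^k\,n!\,k^{-n}\det\Sigma\ge e^{-o(k)}.
\end{equation}

\emph{Step 4: discarding bad tuples.} Take $\eps$ from the definition of admissibility. Call a splitting \emph{balanced} if $k/3\le r\le2k/3$, the vectors $\beta_U,\beta_{U^c}$ are $\eps/2$-close to $\nu$, and all $\lambda^j_{V_j},\lambda^j_{V_j^c}$ are $\eps/2$-close to $\mu$. A uniform splitting is unbalanced with probability at most $e^{-c_1k}$, where $c_1>0$ depends only on $\mu$ and $\nu$. To see this, cut the line into finitely many short intervals and two tails that contribute little to $\int|x|$. Then apply Hoeffding's inequality, for independent signs, to the number of coordinates chosen from each interval. Conditioning on $\Omega$ costs only a factor $O(k)$.

Let $\mathcal E_\beta$ be the event that
\begin{enumerate}
\item all the $\xi_i$ are balanced, no $j\le j_0$ of them are related, and $\Delta'\le e^{ck/4}$;
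\item $\Delta\ge e^{-ck/4}$.
\end{enumerate}
By Step 2 and Lemma~\ref{lem:related}, the first two requirements in (1) fail with $\PP_\beta$-probability at most
\[
Cke^{(c-c_1)k}+(Ce^{ck})^{j_0}D^{O(j_0)}(3/4)^D .
\]
We now fix $c$ so that this is exponentially small. The third requirement also fails with exponentially small probability, by \eqref{eq:moments} with large $p$. H\"older's inequality and \eqref{eq:moments}, again with large $p$, show that the failure of (1) contributes an exponentially small amount to $\E_\beta\Delta^2$. The failure of (2) contributes at most $e^{-ck/2}$.

So $Z=\Delta1_{\mathcal E_\beta}$ has $\|Z\|_2\ge e^{-o(k)}$, by \eqref{eq:second}. For $p\ge4$ we have $\|Z\|_2\le\|Z\|_1^{\vartheta}\|Z\|_p^{1-\vartheta}$ with $\vartheta=\frac{p-2}{2p-2}\ge\frac13$, and hence $\|Z\|_1\ge C^{-2k/p}e^{-o(k)}$. As $p$ is arbitrary,
\begin{equation}\label{eq:first}
\E_\beta\big[\Delta1_{\mathcal E_\beta}\big]\ge e^{-o(k)}.
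\end{equation}

\emph{Step 5: the Kac-Rice inequality.} Let $\mathcal F$ be the event that some $\beta\in\mathcal G$ satisfies both $\|M\beta-y\|_\infty\le\tau/2$ and $\mathcal E_\beta$. When $M$ is invertible, the first condition defines a parallelepiped in $\ft$ of volume $\tau^n/|\det M|$. Therefore
\[
1_{\mathcal F}\ \ge\ \tau^{-n}|\det M|\int_{\mathcal G}1_{\{\|M\beta-y\|_\infty\le\tau/2\}}\,1_{\mathcal E_\beta}\,d\beta .
\]
Taking expectations, and using \eqref{eq:volume}, \eqref{eq:density} and \eqref{eq:first}, we obtain
\[
\PP(\mathcal F)\ge e^{-k/2}\int_{\mathcal G}f(\beta)^n\,\E_\beta\big[\Delta1_{\mathcal E_\beta}\big]\,d\beta\ge e^{-k\Phi_s(\nu)-o(k)}.
\]
By \eqref{eq:long}, the same bound holds for the part $\mathcal F'$ of $\mathcal F$ on which no subset of the $\xi_i$ is related.

\emph{Step 6: the vertex.} On $\mathcal F'$, let $x=M^{-1}y$. By Cramer's rule $|x-\beta|\le k^2e^{ck/2}\tau$, which is exponentially small. Since the $\xi_i$ are balanced and $\nu$ is admissible, all the $H_{\xi_i}$ are active at $(\Lambda,x)$. If $\ell=2$, then $x$ is regular.

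Suppose that $(\Lambda,x)\in H_\xi$ with $\xi=(a,b^1,\dots,b^\ell)$. Write $a=t_0\one+\sum t_ia_i$ with rational $t_i$. Then
\[
\sum_j\Big\langle b^j-t_0\one-\sum_it_ib_i^j,\ \lambda^j\Big\rangle=0 .
\]
The vectors on the left are rational and have sum zero, so they vanish. Thus $\xi=t_0\one+\sum t_i\xi_i$. Since no subset is related, at most one of $t_1,\dots,t_n$ is nonzero, and $\xi=\pm\xi_i$ for some $i$.

So $x$ is a simple vertex, up to a permutation of its coordinates if $\ell=2$. Each such point arises from at most $2^nn!$ tuples. Hence $(k!)^{\ell-1}v(\Lambda)\ge|\Omega|^n\,\PP(\mathcal F')/(2^nn!)$.
\end{proof}

\section{The number of domains of polynomiality}\label{sec:count}

\begin{theorem}\label{thm:profile}
Let $\mu$ be a law on $\R$ with a density, mean zero and finite variance $s$, and put $I(\mu)=\inf_{\nu\preceq\mu}\Phi_s(\nu)$. Let $\lambda$ be obtained by centering and sorting $k$ independent samples from $\mu$. Then, with probability tending to one,
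\[
R(\lambda)=\frac{N_1^{\,k-1}}{(k-1)!}\,e^{-kI(\mu)+o(k)}.
\]
We have $\frac12\log2\le I(\mu)<\infty$, with equality on the left exactly when $\mu$ is Gaussian.
\end{theorem}

\begin{proof}
The uniform law on a short interval centered at zero is below $\mu$ in the convex order, so $I(\mu)$ is finite. The upper bound on $R(\lambda)$ follows from Lemma~\ref{lem:vertices}(b), Proposition~\ref{prop:upper} and the law of large numbers.

For the lower bound, take any $\nu\preceq\mu$ of finite entropy. Let $\nu_0$ be $\nu$ conditioned on a bounded interval of mass close to one, chosen so that $\nu_0$ has mean zero. The rest of $\nu$ has mean zero and lies outside the interval, so $\nu_0\preceq\nu$. By Lemma~\ref{lem:admissible}(a), $t\cdot\nu_0$ is admissible for $0<t<1$. Moreover $\Phi_s(t\cdot\nu_0)\to\Phi_s(\nu)$ as $t$ and the mass tend to one. Now apply Proposition~\ref{prop:lower} and Lemma~\ref{lem:vertices}(a).

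Since $\nu\preceq\mu$ implies $\var\nu\le s$, inequality \eqref{eq:gauss} gives $I(\mu)\ge\frac12\log2$. For Gaussian $\mu$, the choice $\nu=\mu$ gives equality. Conversely, suppose that equality holds. Along a minimizing sequence the variance tends to $s$, and the relative entropy with respect to the Gaussian of the same variance tends to zero. So the Gaussian of variance $s$ is below $\mu$ in the convex order. Comparable laws with equal variances are equal.
\end{proof}

\begin{theorem}\label{thm:max}
The maxima over nonzero dominant weights, and over pairs of regular dominant weights, are
\[
\max R(\lambda)=\frac{4^{k^2}}{k^{3k/2}}\Big(\frac{e}{8\sqrt{2\pi}}\Big)^{k}e^{o(k)},\qquad
\max R(\lambda^1,\lambda^2)=\frac{8^{k^2}}{k^{3k}}\Big(\frac{\sqrt2\,e^2}{24\pi}\Big)^{k}e^{o(k)} .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:N} and Stirling's formula, the two statements amount to
\begin{equation}\label{eq:max}
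\max R(\Lambda)=\frac{N^n}{n!\,(k!)^{\ell-1}}\Big(\frac\ell{\ell+1}\Big)^{k/2}e^{o(k)}.
\end{equation}
Take maximizers and rescale them so that $\sum|\lambda^j|^2=k$, which does not change $q(\Lambda)$. Their profiles are tight, so every subsequence has a further subsequence to which Proposition~\ref{prop:upper} applies. If $s=0$, then $q(\Lambda)\le2^{-k+o(k)}$. If $s>0$, then every $\nu\preceq\mu_*$ satisfies
\[
\var\nu\le\var\mu_*\le\Big(\sum_j\sqrt{\var\mu_j}\Big)^2\le\ell s,
\]
and so $\Phi_s(\nu)\ge\frac12\log(1+1/\ell)$ by \eqref{eq:gauss}. In both cases Lemma~\ref{lem:vertices}(b) gives the upper bound in \eqref{eq:max}.

For the lower bound, let $\mu$ be a Gaussian conditioned on a long symmetric interval, and let $\nu=t\cdot\mu$ with $t$ just below $\ell$. By Lemma~\ref{lem:admissible}, $\nu$ is admissible. With $s=\ell\var\mu$, the number $\Phi_s(\nu)$ is as close to $\frac12\log(1+1/\ell)$ as we like. Proposition~\ref{prop:lower} provides a real $\Lambda$ with the required number of simple vertices. Some generic tuple of weights has at least as many, and Lemma~\ref{lem:vertices}(a) completes the proof.
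\end{proof}

The weights produced in this proof are generic. By Corollary~\ref{cor:distinct}, the first formula therefore also gives the largest number of different weight polynomials in one weight diagram.

\section{The chamber complexes for $\sln{k}$}\label{sec:total}

We finally let $\Lambda$ vary, and count the different polynomials $p_c$ on the whole cone $\mathcal K$.

\begin{theorem}\label{thm:total}
The number of different polynomials $p_c$ is $2^{((\ell+1)^2+o(1))k^2}$. That is, it is $2^{(4+o(1))k^2}$ for weight multiplicities and $2^{(9+o(1))k^2}$ for Littlewood-Richardson coefficients.
\end{theorem}

\begin{proof}
There are at most $2^{(\ell+1)k}$ hyperplanes, in a space of dimension less than $(\ell+1)k$. This gives the upper bound.

For the lower bound we look near the point $w_0=\frac1k(\rho,\dots,\rho,\frac\ell2\rho)$. The profile of $\rho/k$ tends to the uniform law $\mu$ on $[-\frac12,\frac12]$, and $\frac\ell2\cdot\mu$ is admissible by Lemma~\ref{lem:admissible}. Fix a small $\eta>0$, and let $E$ be the central interval of $\{1,\dots,k\}$ with $\eta k+O(1)$ elements.

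Choose independent signs at the $D=(\ell+1)(k-|E|)$ places outside $E$ in the $\ell+1$ blocks. With probability $1-o(1/k)$, in each block the plus signs are equidistributed outside $E$, their number is $(k-|E|)/2+O(k^{2/3})$, and the sum of $\rho$ over them is $O(k^{5/3})$. The sums of the $j$-element subsets of $E$ take all integer values within $j(|E|-j)/2$ of $j(k+1)/2$. So we can complete each block inside $E$ to a set of size $2\lfloor k/4\rfloor$ on which $\rho$ sums to zero. The hyperplane of the resulting splitting contains $w_0$. For small $\eta$ it is active there, by admissibility.

Draw $m=\lfloor(1-\eta)D\rfloor$ such splittings $\xi_i$ independently. By Lemma~\ref{lem:related} with a large $j_0$, with probability at least $\frac12$ all the completions succeed and no subset is related. Suppose then that $H_\xi$ contains the flat $\bigcap_iH_{\xi_i}$. Some combination $\xi-\sum t_i\xi_i$ is constant on each block. It is a multiple of $\one$, because the block sums are equal. As no subset is related, $\xi=\pm\xi_i$ for some $i$. So the flat determines the tuple up to order and signs.

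The arrangement of hyperplanes active at $w_0$ therefore has at least $2^{Dm-1}/(2^mm!)$ flats. By Zaslavsky's theorem \cite{Zaslavsky} it has at least as many chambers. The point $w_0$ is interior to $\mathcal K$, and near it these hyperplanes agree with their walls. By Proposition~\ref{prop:distinct}, cells that meet a small ball about $w_0$ in different chambers have different polynomials. Since $Dm=((1-\eta)^3(\ell+1)^2+o(1))k^2$ and $\eta$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The theorem is a statement about the multiplicities themselves. Whatever vector partition function is used to express them, its chamber complex has at least this many cones. Two finer questions remain open. We do not know the factor $e^{o(k)}$ in Theorem~\ref{thm:max}. We also do not know the asymptotics of $R(\rho)$: there many walls share a hyperplane, and Proposition~\ref{prop:lower} does not apply.
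\end{remark}

\end{document}
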